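# The ideal glass of identical soft discs on a hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium thermodynamics of identical soft discs, with an inverse twelfth power repulsion, on large random closed surfaces of constant negative curvature. At low density we prove that the free energy is given by the first order small cage formula of Mézard and Parisi, from the liquid down to zero temperature. The error per particle is a vanishing fraction of the Kauzmann temperature. The entropy crisis, the ground state energy, the Dulong–Petit law and the jump of the order parameter follow. The proof uses no replica continuation, no closure and no hypothesis on metastable states, and no configuration is removed from the partition function.

## 1. Introduction

Consider many identical particles which repel each other through a smooth radial potential. Mézard and Parisi [1] showed how the thermodynamics of their glass may be deduced from the liquid at an effective temperature. Building on the entropy crisis scenario [2] and on coupled copies [3], they obtained a Kauzmann temperature $T_K$, a ground state energy and the Dulong–Petit law for $r^{-12}$ soft spheres. Five steps of that computation are uncontrolled. The crystal is set aside, the entropy crisis is assumed, the number of replicas is continued analytically, the cage expansion is truncated, and the liquid is treated approximately.

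The method has since been extended to hard spheres [4] and to infinite dimension [5], where the last two steps become unnecessary. The first three remain, and the molecular ansatz is itself under discussion. Ikeda and Zamponi [6] find that letting molecules dissociate moves the predicted transition of harmonic spheres, even in infinite dimension. Particles with random shifts or random interaction graphs have been studied by replica and cavity methods [7]. Complete proofs exist for spin glasses [8], but we know of none for identical particles with a radial potential.

Our aim is to remove all five steps for one such system. We use negative curvature, a familiar way of frustrating a monatomic liquid. Sausset, Tarjus and Viot asked whether this liquid has the free energy landscape of the replica theory [9]. The closest rigorous result is that of Bowen, Michelen and Perkins [10]. They prove that hard discs in the hyperbolic plane can have several Gibbs measures, by contrasting lattice packings with disordered ones, but they do not compute a free energy.

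Let $\rho$ be the density and $R=\log(1/\rho)$. Define $\chi_K$, the large root, and $T_K$ by
$$5\chi_K-\log\frac{15\chi_K}{\pi}=R,\qquad T_K=\Big(\frac{\pi\Gamma(5/6)\,\rho}{12\chi_K}\Big)^6. \tag{1}$$
We shall prove that, uniformly for $0<T\le T_K$, the free energy per particle is
$$f(T)=(\chi_K-1)\,T_K-T\log\frac{\pi T}{15\chi_KT_K}+o(T_K). \tag{2}$$
The thermodynamic limit is taken first and $\rho\to0$ afterwards. The periodic boundary conditions are chosen at random, and they are the only disorder.

The surfaces are of the type used by Louder and Magee, following Baumslag [11]. Combining a second moment with concentration is an idea of Frieze, and we also use the planted ensemble [12]. The step into the glass uses Stam's inequality, whose near equality cases are known to be related to mixtures of Gaussians [13].

Sect. 2 defines the model. Sect. 3 treats the liquid averaged over surfaces, and sect. 4 shows that this average is correct until the configurational entropy vanishes. Sect. 5 bounds the free energy of the glass from both sides. The results are collected in sect. 6 and discussed in sect. 7. Three appendices contain the geometric and probabilistic estimates.

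## 2. The model

### 2.1 Particles and boundary conditions

The curvature is $-1$ and the potential is
$$v(r)=\tau^{-6},\qquad \tau=2+2\cosh r=4+\big(2\sinh\tfrac r2\big)^2. \tag{3}$$
This is the inverse twelfth power of the chord length, with a rounded core. The area element is $\pi\,d\tau$, and
$$\Delta v=30v-144\,\tau^{-7}\le30v,\qquad |\nabla^jv|\le C_jv. \tag{4}$$
The last bound includes mixed derivatives in the two positions.

Fix a closed hyperbolic surface of genus two, with group $G=\langle a,b,a',b'\mid[a,b]=[a',b']\rangle$. Put $\omega=[a,b]$ and $M=\lceil R^2\rceil$. Map $G$ to the free group $F=\langle a,b\rangle$ by
$$\varphi(a)=a,\quad\varphi(b)=b,\quad\varphi(a')=\omega^Ma\,\omega^{-M},\quad\varphi(b')=\omega^Mb\,\omega^{-M}. \tag{5}$$
Let $a$ and $b$ act on $n$ *sheets* by independent uniform permutations. The sheets then form a 4-regular graph, and $G$ acts on them through $\varphi$. The identifications $(\gamma p,s)\sim(p,s\gamma)$ define a closed surface $X$ of curvature $-1$ and area $V=4\pi n$.

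We place $N=\lfloor\rho V\rfloor$ particles $x_i=(p_i,s_i)$ on $X$, with $p_i$ in a fixed fundamental domain, and set
$$H=\sum_{i<j}\ \sum_{\gamma:\,s_i\gamma=s_j}v\big(d(p_i,\gamma p_j)\big),\qquad Z=\frac1{N!}\int_{X^N}e^{-\beta H},\qquad f=-\frac TN\log Z. \tag{6}$$

A sheet is *admissible* if its ball of radius $R^4$ in the graph is a tree. The surface is *regular* if at most $n/\sqrt{\log n}$ sheets are not admissible. An irregular graph has $j\ge c_Rn/\sqrt{\log n}$ disjoint cycles of bounded length. This has probability at most $C_R^{\,j}/j!$, which is smaller than any exponential in $n$.

By Appendix I, every point of an admissible sheet is the centre of an embedded disc of radius $cR^2$. Neighbouring particles will be at distances close to $R$, so the space they see is homogeneous and isotropic.

### 2.2 The small cage prediction

The second virial approximation gives an energy $\chi T$ per particle and a free energy
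$$f_{\rm liq}=T(6\chi-1-R),\qquad \chi=\frac{\pi}{12}\Gamma(5/6)\,\rho\,\beta^{1/6}. \tag{7}$$
The corresponding cage has stiffness $k=30\chi$, in units of $T$, and entropy $\log(2\pi e/k)$. Subtracting this from the entropy of the liquid leaves the configurational entropy
$$\Sigma(\chi)=R-5\chi+\log(15\chi/\pi), \tag{8}$$
which vanishes at $\chi_K$.

With $T^*=T/m$ and $\chi^*=\chi(T^*)$, the first order formula of [1, sect. 5.3] becomes
$$\Phi(m)=T^*\big[\chi^*-1-\Sigma(\chi^*)\big]-T\log(2\pi A),\qquad A=\frac m{30\chi^*}. \tag{9}$$
One has $d\Phi/dT^*=-\Sigma(\chi^*)-\frac56(1-m)$. Below $T_K$ the physical maximum is therefore at $T^*=T_K(1+O(1/R))$, and its value is (2). Above $T_K$ it is at $m=1$ and equals (7). These are the predictions to be proved.

### 2.3 Conventions and elementary estimates

The constants $c,C$ do not depend on $n$ or $\rho$, and $o(1)$ refers to $\rho\to0$ after $n\to\infty$. The letter $\delta$ denotes a quantity which, for large $n$, is smaller than every power of $1/R$. It may change from line to line. We fix a small $\varepsilon>0$, and constants multiplying $\varepsilon$ do not depend on it. We write
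$$u=\beta v,\qquad\mathcal H=\beta H,\qquad\lambda=(\log R)^2,\qquad D=R-2\log R,\qquad P=R^{12}.$$
In sects. 3 and 4 and in the appendices we assume
$$\chi\ge cR,\qquad\Sigma(\chi)\ge\sqrt\varepsilon. \tag{10}$$
Then $u(r)$ is of order $R^6e^{6(R-r)}$, and $u>P$ for $r<D$.

We use the hyperbolic lattice point theorem [14]. Uniformly in $p$ and $q$,
$$\#\{\gamma:d(p,\gamma q)\le r\}=\tfrac14e^r+O(e^{(1-c)r}), \tag{11}$$
and the directions at the two ends of these segments become jointly equidistributed. The uniformity of the last statement follows from compactness, since a small change of $p,q$ changes lengths and directions little. An area comparison shows that at most $C(\theta e^r+r)$ of the segments start in a given angle $\theta$.

Points at mutual distances at least $D$ satisfy
$$\#\{\text{points in a disc of radius }r\}\le Ce^{(r-D/2)_+}. \tag{12}$$
Indeed, two such points in a unit shell of radius $r'\ge D/2$ subtend an angle at least $ce^{D/2-r'}$.

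Finally, for any configuration of at most $N$ particles,
$$\int_Xe^{-\sum_ju(z,x_j)}\,dz\ge\tfrac12Ve^{-CR^6}. \tag{13}$$
To see this, remove the discs $\tau\le1/(4\pi\rho)$ around the particles, of total area at most $V/4$. The remaining interactions have spatial mean at most $C\beta\rho^6\le CR^6$, and Markov's inequality applies.

## 3. The averaged liquid: general formalism

### 3.1 Molecules

We shall need two copies of the system, whose particles may be close to each other. A *molecule* $\mu$ consists of a sheet $s_\mu$, an atom $p$ in the fundamental domain, and possibly a second atom $p'$ in the same copy of the plane. Its bond length $d(p,p')$ is less than $D/2$. Atoms carry one of two colours, and the two atoms of a molecule have different colours.

Fix at most $2N$ molecules. A *link* is a triple $(\mu,\nu,\gamma)$ with $\mu<\nu$, and it is *present* if $s_\mu\gamma=s_\nu$. Give each link a weight
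$$0\le w\le2\sum_{p\in\mu,\ q\in\nu}u\big(d(p,\gamma q)\big).$$
Call $(1-e^{-w})/n$ its *mass*, and let $\Lambda(w)$ be the total mass of all links.

Let $\mathcal S$ be the event that $X$ is regular, that atoms of the same colour are at least $D$ apart on $X$, and that atoms of different molecules are at least $D/2$ apart. Appendix II proves
$$\mathbb E\big[e^{-\sum_{\rm present}w};\ \mathcal S\big]\le e^{-\Lambda(w)+\delta N}. \tag{14}$$
Thus the links behave as independent events of probability $1/n$.

Two different pairs of atoms may contribute to the same link. If they differ at an end whose bond is longer than $r_0=10\lambda$, their masses add, with a total error $\delta N$. To check this, discard the $\gamma$ for which the first pair is closer than $R-\lambda$, or makes an angle less than $e^{-\lambda}$ with either bond. Their mass is $\delta N$. For the other $\gamma$, the law of cosines at the two ends puts the second pair at distance at least $R-\lambda+r_0-4\lambda-C$, where $u\le\delta$.

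### 3.2 The partition function

For $N$ single atoms, (11) gives
$$\Lambda(tu)=N\big(6\chi\,t^{1/6}\pm\delta\big),\qquad\tfrac12\le t\le2. \tag{15}$$

If $u/2\le w\le2u$, the separation condition can be dropped from (14). Delete, one at a time, a particle which has a remaining neighbour closer than $D$. Each deletion comes with a factor at most $e^{-P/2}$ and lowers $\Lambda$ by at most $CR$. The sum over deleted sets therefore costs $(1+e^{CR-P/2})^N\le e^{\delta N}$.

For the opposite bound we introduce
$$\tilde{\mathcal H}(x)=\min_S\big[\mathcal H_{2R}(x_S)+P\,(N-|S|)\big]. \tag{16}$$
Here $S$ runs over sets of particles on admissible sheets. The energy $\mathcal H_{2R}$ keeps the links with $|\gamma|\le2R$, where $|\gamma|=d(o,\gamma o)$ and $o$ is a base point. Let $\tilde Z$ be the corresponding partition function.

In a minimizing set every link has $u\le P$, so (12) bounds the omitted energy by $\delta N$. By (13), $Z_{N-j}\le(2\rho e^{CR^6})^jZ_N$. Hence
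$$\tilde Z\le e^{\delta N}\sum_j\frac{(Ve^{-P})^j}{j!}\,Z_{N-j}\le e^{\delta N}Z. \tag{17}$$
Appendix II also proves $\mathbb E\tilde Z\ge(V^N/N!)\,e^{-N(6\chi+\delta)}$. Together these bounds give
$$\bar Z\equiv\mathbb E[Z;\ \text{regular}]=\frac{V^N}{N!}\,e^{-N(6\chi\pm\delta)}. \tag{18}$$

### 3.3 The environment of a particle

The planted average is $\mathbb E_*\psi=\mathbb E[Z\langle\psi\rangle;\text{regular}]/\bar Z$. Let $E_i=\sum_ju_{ij}$ be the local energy, where $u_{ij}$ includes all images. Let $K_i$ be the Hessian of $\mathcal H$ in $x_i$. Define
$$\mathcal D=\sum_i\Big(|E_i-2\chi|-\frac{\varepsilon R}2\Big)_++\sum_i\Big(\|K_i-k\|-\frac{\varepsilon R}2\Big)_++\sum_{\rm present}u\,1_{u>\lambda}. \tag{19}$$
Then, for $|t|\le\frac12$ and some $c_\varepsilon>0$,
$$\mathbb E_*e^{t(\mathcal H-N\chi)}\le e^{N(CRt^2+\delta)},\qquad\mathbb E_*e^{c_\varepsilon\mathcal D}\le e^{\delta N}. \tag{20}$$
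The first bound follows from (14), (15) and (18). For the second, Hölder's inequality lets us treat the terms of (19) separately. The last term is handled by halving $w$ where $u>\lambda$, which changes $\Lambda$ by $\delta N$.

For the other two terms, let $g$ be either $\pm u$ or $\pm$ the second derivative of $u$ at $p_i$ in one of three fixed directions. By equidistribution, $n^{-1}\sum_{j,\gamma}ge^{-u}$ equals $\pm2\chi$ or $\pm k$, up to $o(R)$.

For a set $B$ of particles, subtract $tg$ from the weights of the links of each $i\in B$. Since $|g|\le Cu$, (14) applies for small $t$. Expanding $\Lambda$ to second order bounds the exponential moment of the excess deviations in $B$ by
$$\exp\big[|B|\,(-c\varepsilon tR+Ct^2R)+\delta N\big].$$
Taking $t$ to be a small multiple of $\varepsilon$ and summing over $B$ proves (20).

Call a particle *ordinary* if its sheet is admissible, all its links have $u\le\lambda$, and both deviations in (19) are at most $\varepsilon R$. An ordinary particle has $E_i\le3\chi$ and $u_{ij}\le2\lambda$ for all $j$. The other particles are *exceptional*. Their number is at most $C\mathcal D/\lambda+\delta N$, and their local energies sum to at most $CR\,\mathcal D/\lambda+\delta N$.

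Call a configuration *typical* if
$$\mathcal D\le\delta N,\qquad|\mathcal H-N\chi|\le\delta N,\qquad|\nabla\mathcal H|^2\le2Nk(1+\varepsilon).$$
Given any $\delta_0$ of type $\delta$, (20) lets us choose $\delta$ so that the first two conditions fail with planted probability at most $e^{-\delta_0N}$.

For the third, integration by parts and (4) give $\langle|\nabla\mathcal H|^2\rangle=\langle\Delta\mathcal H\rangle\le60\langle\mathcal H\rangle$. By Markov's inequality it holds with planted probability at least $\varepsilon/2$. So the contribution $Z_0$ of typical configurations on regular surfaces satisfies $\mathbb EZ_0\ge\varepsilon\bar Z/4$.

## 4. Two copies of the system

We now prove
$$\mathbb EZ_0^2\le e^{\delta N}\bar Z^2. \tag{21}$$
Take two typical configurations $x$ and $y$. Choosing their exceptional particles and dropping the links of these particles costs $e^{\delta N}$. Each ordinary particle of $y$ is either *free*, or closer than $D/2$ to exactly one ordinary particle of $x$. In the second case the two form a molecule. The event $\mathcal S$ then holds.

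Let $S$ be the set of particles of $y$ with bond length below $r_0$, and put $|S|=qN$. The integration volume of a particle is at most $CNe^{r_0}$ if it belongs to $S$. Otherwise it is at most $V+CNe^{R/2}=V(1+\delta)$.

### 4.1 Partial overlap

We remove the links of $y$ inside $S$, using
$$\mathcal H(y_S)\ge\Big(\mathcal H(y)-\sum_{i\notin S}E_i\Big)_+\ge N\chi(3q-2)_+-\delta N.$$
The remaining links have additive masses, so $\Lambda\ge6\chi N(2-q^2)-\delta N$. For $0\le q\le1$ one has
$$6q^2-5q-(3q-2)_+\le-q(1-q).$$
By (14), the contribution to $\mathbb EZ_0^2/\bar Z^2$ is therefore at most
$$\exp N\big[h_2(q)+Cq\lambda-q(R-5\chi)-\chi q(1-q)+\delta\big], \tag{22}$$
where $h_2$ is the binary entropy.

By (10), $R-5\chi\ge-C\log R$. Also $h_2(q)\le\chi q(1-q)/2+\delta$. Thus (22) is at most $e^{\delta N}$ for $q\le1-R^{-1/2}$, and for every $q$ if $5\chi\le0.99R$. From now on we assume $q>1-R^{-1/2}$ and $5\chi>0.99R$.

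### 4.2 Stretched molecules

Put $\eta=R^{-1/20}$, and suppose that at least $NR^{-1/4}$ bonds have length between $\eta$ and $r_0$. Typicality gives
$$e^{-\mathcal H(x)-\mathcal H(y)}\le e^{-N\chi+\delta N}\,e^{-[\mathcal H(x)+\mathcal H(y)]/2}.$$
We keep only the links between molecules of $S$. If $u$ and $u'$ are the two energies of such a link, then
$$1-e^{-(u+u')/2}=\tfrac12(1-e^{-u})+\tfrac12(1-e^{-u'})+\tfrac12\big(e^{-u/2}-e^{-u'/2}\big)^2.$$

By equidistribution, each pair of molecules has at least $cRe^R$ elements $\gamma$ for which $1\le u\le2$ and both bonds point away from the segment, to within $\pi/4$. If one bond is longer than $\eta$, projection on the geodesic shows that the second distance exceeds the first by $c\eta$. The last term above is then at least $c\eta^2$.

Hence $\Lambda\ge N(6\chi-C\sqrt R+c\eta^2R^{3/4})$. The contribution to $\mathbb EZ_0^2/\bar Z^2$ is at most
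$$\exp N\big[5\chi-R+C\sqrt R-cR^{13/20}\big]\le1.$$

### 4.3 The volume of a cage

In the remaining case, the set $S'$ of particles of $y$ with bonds shorter than $\eta$ misses at most $2NR^{-1/4}$ particles. Fix $X$, $x$, the pairing, and the particles of $y$ outside $S'$. Let $\mathcal Y$ be the set of positions $y_i\in B(x_i,\eta)$, $i\in S'$, for which $y$ is typical and these particles are ordinary. We claim that
$$|\mathcal Y|\le(2\pi e/k)^N\,e^{C\varepsilon N}. \tag{23}$$

The idea is to decouple the particles by blurring their neighbours. Given $y\in\mathcal Y$, choose $Y_j$ uniformly in $B(y_j,\sqrt\eta)$, independently for $j\in S'$.

By the law of cosines, the mean of $u(z,Y_j)$ is $(1+c_\eta)\,u(z,y_j)$, with $c_\eta=O(\eta)$ independent of $z$. The error is $O(e^{-d(z,y_j)}u)$, also after differentiation in $z$. Put
$$W_i(z)=\frac1{1+c_\eta}\sum_{j\in S',\,j\ne i}u(z,Y_j)+\sum_{j\notin S'}u(z,y_j).$$
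The vector $\nabla W_i(y_i)$ has mean $\nabla_i\mathcal H(y)$, up to $\delta$. Its variance is at most $C\eta\sum_ju_{ij}^2\le C\eta\lambda R=o(R)$. So with probability at least $\frac12$,
$$\sum_{i\in S'}|\nabla W_i(y_i)|^2\le2Nk(1+2\varepsilon).$$
The successful $Y$ fill a fraction at least $\frac12(1-C\sqrt\eta)^N$ of $\prod_iB(x_i,\sqrt\eta+\eta)$. By Fubini's theorem, a single $Y$ is successful for a fraction $e^{-o(N)}$ of $\mathcal Y$.

For this $Y$, (4) shows that the Hessian of $W_i$ is at least $(1-C\varepsilon)k$ on $B(x_i,\eta)$. Let $z_i$ minimize $W_i$ on the closed disc. Convexity gives $(1-C\varepsilon)k\,d(y_i,z_i)\le|\nabla W_i(y_i)|$, and therefore
$$\frac k2\sum_{i\in S'}d(y_i,z_i)^2\le N(1+C\varepsilon).$$
The volume of this set is at most $e^{N(1+C\varepsilon)}\big(\int e^{-kd^2/2}\big)^{|S'|}$. Since $(N-|S'|)\log k=o(N)$, (23) follows.

It remains to integrate over the particles outside $S'$. The choice of their number and of the unpaired particles of $x$ costs $e^{o(N)}$. The $j\le\delta N$ exceptional particles contribute $V^j/j!$, and the $j\le NR^{-1/4}$ stretched bonds contribute $(CNe^{r_0})^j/j!$. Both factors are $e^{o(N)}$.

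Every other particle $z$ has hopped further than $r_0$. It is ordinary, so its energy with $y_{S'}$ is at most $3\chi$, and its energy with $x_{S'}$ is at most $4\chi$. We may therefore insert the factor
$$\exp\Big[4\chi-\sum_{j\in S'}u(z,x_j)\Big]\ge1.$$
These links add a mass $12\chi(1-o(1))$ for each $z$. After applying (14), the hopping particles contribute at most
$$\sum_j\frac{(Ve^{-7\chi})^j}{j!}\le e^{\delta N}.$$

Finally $e^{-\mathcal H(y)}\le e^{-N\chi+\delta N}$. The whole contribution of this case is at most
$$\bar Z\,e^{-N\chi}\,(2\pi e/k)^N\,e^{C\varepsilon N}\le\bar Z^2\,e^{N(C\varepsilon-\Sigma)}\le\bar Z^2.$$
This proves (21). It is at this step that the exact expression (8) appears.

### 4.4 A typical surface

By the Paley–Zygmund inequality, $Z_0\ge\varepsilon\bar Z/8$ with probability at least $e^{-\delta N}$. Deleting the exceptional particles in (16) shows that $\tilde Z\ge e^{-\delta N}Z_0$.

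Appendix III proves that $\Psi=\log\tilde Z$ has variance at most $NR^C$, and that
$$\log\mathbb Ee^{t(\Psi-\mathbb E\Psi)}\le t^2NR^C,\qquad0\le t\le1.$$
The choice $t=\sqrt\delta$ gives $\mathbb E\Psi\ge\log\bar Z-\delta N$. We now use Chebyshev's inequality and (17) for the lower bound, and Markov's inequality for the upper one. With probability tending to one,
$$\log Z=N(1+R-6\chi\pm\delta). \tag{24}$$

By Markov's inequality again, the bounds (20) then hold for the Gibbs measure of $X$ itself, at any prescribed values of $t$. In particular $\langle\mathcal H\rangle=N(\chi\pm\delta)$, and a given particle is exceptional with probability at most $\delta$.

By (13), $E_i$ has an exponential tail beyond $CR^6$. Hence exceptional particles contribute at most $\delta$ to any fixed moment of $E_i$ or $K_i$.

## 5. The small cage bounds

Let $T_1$ be the temperature at which $\Sigma(\chi_1)=\sqrt\varepsilon$. Then $T_1/T_K=1+O(1/R)$ and $\chi_1T_1=\chi_KT_K+O(\sqrt\varepsilon\,T_K)$. We deduce the whole glass phase from the liquid at $T_1$. For $T\le T_1$ put
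$$A=\frac T{30\chi_1T_1}.$$

### 5.1 Entropy at finite resolution

Let each particle of $x$ diffuse for a time $t=o(1)$, with generator $\Delta/2$, and call the result $y$. A bar denotes an unlabelled configuration and $h$ denotes entropy. Then
$$h(\bar y\,|\,x)\ge N\big[\log(2\pi et)-o(1)\big]-C\,\mathbb EH(x). \tag{25}$$

Indeed, the entropy of the heat kernel of $X$ lies between those of the base surface and of the plane. Both are $\log(2\pi et)+o(1)$.

To bound the entropy of the labels, assign $y_i$ to $x_j$ with probability proportional to $e^{-6d(y_i,x_j)}$. By the triangle inequality, minus the logarithm of the probability of the correct label is at most
$$12\,d(y_i,x_i)+C\sum_{j\ne i}v\big(d(x_i,x_j)\big).$$
This proves (25). Below, $H/N=O(RT_K)\to0$, so its last term is $o(N)$.

### 5.2 The lower bound

Draw $x$ from the Gibbs measure at $T\le T_1$, whose entropy per particle is $s(T)$. Let $2NJ(t)$ be the Fisher information of $y$. The energy increases with temperature, so (4) gives
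$$J(0)=\frac{\beta\langle\Delta H\rangle}{2N}\le\frac{1+o(1)}A.$$

The manifold $X^N$ has dimension $2N$ and Ricci curvature $-1$. Bochner's formula gives $J'\le-J^2+J$, and hence $1/J(t)\ge e^{-t}\big(1/J(0)+t\big)$. The entropy of $y$ grows at the rate $NJ$. Integrating and using (25), we find for the mutual information
$$0\le\frac{I(\bar x;\bar y)}N\le s(T)-\log(2\pi eA)+\log\Big(1+\frac At\Big)+o(1). \tag{26}$$

With $t=R^{-1/2}$ this gives $s(T)\ge\log(2\pi eA)-o(1)$, uniformly in $T$, which is a form of Stam's inequality. Now $f(T)=f(T_1)+\int_T^{T_1}s$, and $f(T_1)$ is known from (24). Therefore
$$f(T)\ge(\chi_1-1-\sqrt\varepsilon)\,T_1-T\log(2\pi A)-o(T_K). \tag{27}$$

### 5.3 The upper bound

We first remove the thermal energy from a liquid configuration. Work at $T_1$ and put $g=\nabla\mathcal H$. Integration by parts reads $\langle g\cdot\nabla\psi\rangle=\langle\Delta\psi\rangle$. With Bochner's formula it gives
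$$\langle|g|^2\rangle=\sum_i\langle{\rm tr}\,K_i\rangle,\qquad\langle g\cdot\nabla^2\mathcal H\,g\rangle=\big\langle|\nabla^2\mathcal H|^2-|g|^2+\Delta^2\mathcal H\big\rangle. \tag{28}$$
By sect. 4.4, the first quantity is $2Nk(1+O(\varepsilon))$. In the second, the diagonal blocks of the Hessian give $2Nk^2(1+O(\varepsilon))$. The other blocks give at most $C\sum\langle u_{ij}^2\rangle\le CN\lambda R$, and the last two terms are $O(NR)$.

Integration by parts and Hölder's inequality also give $\langle|g_i|^{2j}\rangle\le(2j)^j\langle\|K_i\|^j\rangle\le C_jR^j$. We may thus replace $g_i$ by zero whenever $|g_i|>R^{3/5}$, and this changes (28) by at most $\delta N$.

Move each particle along the geodesic with initial vector $-g_i/k$. By (4), the third order Taylor remainder is at most $CR^{-6/5}\mathcal H$. The mean change of $\mathcal H$ is therefore $-2N+N+O(\varepsilon N)$. So some configuration has
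$$H\le NT_1(\chi_1-1+C\varepsilon).$$

Let this configuration diffuse for the time $A$. Since $\frac12\Delta H\le30H$, its mean energy is multiplied by at most $e^{30A}$, which adds at most $NT(1+o(1))$. Its entropy is bounded by (25). The Gibbs variational principle gives
$$f(T)\le(\chi_1-1+C\varepsilon)\,T_1-T\log(2\pi A)+o(T_K). \tag{29}$$

## 6. Results

### 6.1 Critical temperature and free energy

Let $f_0(T)$ be the expression (7) for $T\ge T_K$, and the expression (2) without its error term for $T\le T_K$.

**Theorem.** *For every $\varepsilon'>0$ and $B>1$ there is $\rho_0>0$ such that, for each $\rho<\rho_0$, with probability tending to one as $n\to\infty$,*
$$\sup_{0<T\le BT_K}|f(T)-f_0(T)|\le\varepsilon'\,T_K. \tag{30}$$

For $T\le T_1$ this follows from (27) and (29), with $\varepsilon$ small. For $T\ge T_1$, apply (24) on a grid of relative spacing $R^{-3}$ and use the monotonicity of $Z$.

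The free energy is of order $RT_K$, so (30) fixes its leading, logarithmic and constant terms. Letting $T\to0$ gives the ground state energy per particle:
$$U_0=\big(\chi_K-1+o(1)\big)T_K,\qquad\chi_K=\tfrac15\big[R+\log(3R/\pi)\big]+o(1).$$
This is the minimum over all configurations. No crystal which fits on $X$ does better.

### 6.2 Specific heat and configurational entropy

Since $f$ is concave, (30) may be differentiated at any fixed $T/T_K\in(0,1)$. The energy and the entropy are
$$U(T)=U_0+T+o(T_K),\qquad s(T)=\log(2\pi eA)+o(1),\qquad A\simeq\frac T{30\chi_KT_K}. \tag{31}$$
The first relation is the Dulong–Petit law in two dimensions. Above $T_K$, sect. 4.4 gives $U=(\chi+o(1))T$. The specific heat, understood as a difference quotient, therefore falls from $5\chi/6\simeq R/6$ to $1$ at the transition.

The second relation says that the entropy of the glass is that of its cages. The excess over the cage entropy is $\Sigma(\chi)+o(1)$ above $T_K$ and $o(1)$ below. This is the entropy crisis.

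### 6.3 Order parameter and cage size

Choose any length $\ell\le1$ with $\ell\sqrt R\to\infty$. Let $Q$ be the fraction of the particles of one copy which lie within $\ell$ of a particle of a second copy. Couple the copies by a factor $e^{\kappa NQ}$. For every fixed $\kappa>0$, however small, and fixed $T/T_K$,
$$\langle Q\rangle_\kappa\to0\quad(T>T_K),\qquad\qquad\langle Q\rangle_\kappa\to1\quad(T<T_K). \tag{32}$$

Above $T_K$, (20) shows that $\mathcal D=O(N)$ and $|\mathcal H-N\chi|=O(N\sqrt R)$ outside a set of Gibbs weight $e^{-(\kappa+1)N}$. The exceptional particles then number $o(N)$ and carry an energy $o(NR)$. So (22) holds with $o(R)$ in place of $\delta$. As $R-5\chi\ge cR$, any fixed positive overlap among these configurations has weight at most $e^{-cNR}$, which the coupling cannot compensate.

Below $T_K$, choose $A\ll t\ll\ell^2$. Then (26) and (31) give $I(\bar x;\bar y)=o(N)$. Draw $x$ and $x'$ independently given $\bar y$. They have mean overlap $1-o(1)$, and their joint law has relative entropy $o(N)$ with respect to two independent copies. The variational principle and convexity give
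$$\kappa N\langle Q\rangle_\kappa\ge\log\langle e^{\kappa NQ}\rangle\ge\kappa N-o(N).$$
The two copies thus form molecules on every scale larger than $\sqrt A$.

## 7. Discussion and perspectives

The small parameter has a simple origin. Near $T_K$ each particle has of order $R$ neighbours, and negative curvature keeps these neighbours far from each other. The second virial term then describes the liquid, and the cages are small and nearly identical. Hopping, of the kind considered in [6], is included in sect. 4. In this system it does not move the transition at the accuracy of (30).

The boundary conditions matter. The triangular tilings of the hyperbolic plane have an energy of order $\rho^{11}$ per particle, far below $U_0$, and they fit on specially chosen surfaces. The theorem shows that our random surfaces accommodate nothing comparable.

Several questions are left open:

- The transition is proved to become sharp as $\rho\to0$. We have not shown that $f$ is singular at a fixed density, nor that (32) survives if $\kappa\to0$ first.
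- The guaranteed embedded discs have radius of order $R^2$. One would like to let this radius diverge at fixed density, for instance with uniformly random covers.
- Negative curvature is essential to the proof, which makes no claim about flat three dimensional space.

## Appendix I: Geometry of the surfaces

**Walls and markers.** The lifts of the closed geodesic $\omega$ will be called *walls*. They cut the plane into *chambers*. We take $o$ in the chamber stabilized by $\langle a,b\rangle$, and call $L_0$ the axis of $\omega$. At most $Ce^r$ walls meet any disc of radius $r$.

Write $\gamma=g_0g_1g_2\cdots$, with factors alternately in $\langle a,b\rangle$ and $\langle a',b'\rangle$, and no inner factor in $\langle\omega\rangle$. This can be done with total word length $l\le C(|\gamma|+1)$. The walls which separate $o$ from $\gamma o$ are $g_0L_0,\ g_0g_1L_0,\dots$. Erasing the primes,
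$$\varphi(\gamma)=g_0\,\omega^Mg_1\,\omega^{-M}g_2\cdots.$$
Each of these walls, $\zeta L_0$, thus gives a *run* in the Cayley tree of $F$. It joins $\varphi(\zeta)$ and $\varphi(\zeta)\omega^M$ along a translate of the axis of $\omega$.

The cyclic two-letter subwords of $\omega^{\pm1}$ are all different, so two distinct axes share at most one edge. Consecutive runs lie on distinct axes. Reduction therefore removes at most $l+1$ edges from each end of a run. In particular $\varphi$ is injective on $|\gamma|\le cR^2$.

For a wall $L$ within distance $R$ of $o$, choose $\zeta_L$ with $\zeta_LL_0=L$ and $|\zeta_L|\le R+C$. Its *marker* $I_L$ is the corresponding run, shortened by $C_0R$ edges at each end, with $C_0$ large. Markers have two properties.

1. If $L$ separates $o$ from $\gamma o$ and $|\gamma|\le2R$, the tree path $[1,\varphi(\gamma)]$ contains $I_L$. Markers occur in the order of their walls.
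2. If $I_L\subset g[1,\varphi(\gamma)]$ with $g\in F$ and $|\gamma|\le R$, then $g=\varphi(\zeta)$ with $|\zeta|\le CR$, and $L$ separates $\zeta o$ from $\zeta\gamma o$.

The first is the cancellation bound. For the second, note that the path consists of runs and $O(R)$ other edges. Hence one run, based at $g\varphi(\zeta')$, lies on the axis of $I_L$ and covers all but $O(R)$ of it. This forces $g\varphi(\zeta')=\varphi(\zeta_L)\omega^j$ with $|j|\le CR$. We take $\zeta=\zeta_L\omega^j\zeta'^{-1}$.

**Generic elements.** Call $\gamma$ *generic* if $\big||\gamma|-R\big|\le\lambda$ and no piece of length $\lambda$ of the segment $[o,\gamma o]$ stays within distance 1 of a single chamber.

The chamber groups are finitely generated Fuchsian groups of the second kind. They have at most $Ce^{\theta r}$ elements with $|\gamma|\le r$, for some $\theta<1$ [15]. Splitting $\gamma$ into three factors shows that at most $Cre^{r-(1-\theta)\lambda}$ elements with $|\gamma|\le r$ violate the second condition. Hence
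$$\sum_{\gamma\ \text{not generic}}\min\big(P,u(|\gamma|)\big)\le\delta e^R. \tag{A1}$$

For generic $\gamma$ and $r=R/5$ or $3R/5$, consider the first wall crossed after time $r$. The segment crosses it, and then leaves its unit neighbourhood, within a time $2\lambda$. This wall is therefore at distance $r+O(\lambda)$ from $o$. We call its marker the *$r$-marker* of $\gamma$.

One such wall is crossed by at most $e^{R-r+O(\lambda)}$ generic elements. An end vertex of a marker determines its wall up to two choices. It follows that at most $e^{R-r+O(\lambda)}$ generic elements have their $r$-marker starting on a given path of length $R^4$.

**Trees.** Let $\mathcal T$ be the union of the paths $[1,\varphi(\gamma)]$ with $|\gamma|\le R/2+\lambda$. Its diameter is at most $CR^3$. Splitting a generic $\gamma$ at its midpoint shows that its path lies in $\mathcal T\cup\varphi(\gamma)\mathcal T$. Its $R/5$-marker lies in $\mathcal T$.

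Any $\gamma$ is a product of bounded elements which follow the segment $[o,\gamma o]$. Their words form a walk containing $[1,\varphi(\gamma)]$. Each vertex of this walk has the form $\varphi(\gamma_1)t$, with $\gamma_1o$ near the segment and $t$ in a fixed set of $CM$ words. Hence $|\mathcal T|\le e^{R/2+O(\lambda)}$.

We call the $CM$ points $(o,st^{-1})$ of $X$ the *marked points* of the sheet $s$. If the walk of a segment visits $s$, the segment passes within distance $C$ of one of them.

**Overlap of trees.** Put $\|g\|=\min\{|\zeta|:\varphi(\zeta)=g\}$. Consider the generic $\gamma$ whose path meets $g\mathcal T$ at or beyond the end of its $r$-marker. Their number is at most
$$e^{R+O(\lambda)}\big(e^{-r}+e^{(R/2-r-\|g\|)/2}\big). \tag{A2}$$

Indeed, either the marker starts on $[1,g]$, which gives the first term, or it lies on a path of $g\mathcal T$ issuing from $g$. In the second case, property 2 puts its wall within $r''=R/2+\lambda$ of $\zeta o$. Here $\zeta$ is unique, by injectivity, and $|\zeta|=\|g\|$. The wall is also within $r'=r+\lambda$ of $o$.

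In the hyperboloid model, the sinh of the signed distance to a wall is a linear function. Evaluate it at the point proportional to $o/\cosh r'+\zeta o/\cosh r''$. Its modulus there is at most $Ce^{(r'+r''-|\zeta|)/2}$. There are thus at most $C(1+e^{(r'+r''-|\zeta|)/2})$ such walls, and (A2) follows.

## Appendix II: The average over surfaces

**Bridges.** For each atom $\alpha$ choose an orbit point $\zeta_\alpha o$ within distance $C$ of it, with $\zeta_\alpha=1$ for the first atom of a molecule. The tree $\mathcal T_\mu$ of a molecule is the union of the sets $\varphi(\zeta_\alpha)\mathcal T$. It is connected, and it maps to the graph by $t\mapsto s_\mu t$.

Take a link $(\mu,\nu,\gamma)$ and atoms $\alpha\in\mu$, $\alpha'\in\nu$ for which $\zeta_\alpha^{-1}\gamma\zeta_{\alpha'}$ is generic. On the tree path from $\varphi(\zeta_\alpha)$ to $\varphi(\gamma\zeta_{\alpha'})$, call the first edge outside $\mathcal T_\mu$ the *bridge*. It belongs to $\varphi(\gamma)\mathcal T_\nu$, and it comes after the $R/5$-marker seen from $\alpha$.

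By (A2) with $r=3R/5$, the bridge exists and precedes the end of the $3R/5$-marker, apart from $\delta e^R$ elements. It then also comes after the $R/5$-marker seen from $\alpha'$. We discard a further $\delta e^R$ elements, those whose bridge lies on the path between the two atoms of $\nu$.

A link is *usable* if some pair of atoms survives these exclusions, and we fix one such pair. By (A1), the unusable links have total mass $\delta N$.

**Exploration.** Reveal the images of the trees $\mathcal T_\nu$ in order, each one edge by edge from its root. There are at most $Ne^{R/2+O(\lambda)}$ steps. An edge not yet revealed goes to a uniform target among $n(1-\delta)$ or more available sheets.

A usable link is present exactly when, at the step which crosses its bridge, the target is one specified sheet of the image of $\mathcal T_\mu$. Call the link *clean* if, just before this step:

- the edge is unrevealed;
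- the target is available;
- no other usable link has the same step and the same target.

Let $\Lambda_j$ be the clean mass at step $j$. Let $w_j$ be the weight of the clean link realized at that step, or zero if there is none. Then $\mathbb E[e^{-w_j}|\text{past}]\le e^{-\Lambda_j}$, so
$$\mathbb E\exp\sum_j(\Lambda_j-w_j)\le1.$$
To obtain (14), it suffices to show that $\sum_j\Lambda_j\ge\Lambda-\delta N$ on $\mathcal S$, outside an event of probability $\exp(-Ne^\lambda)$.

**Few links are lost.** On $\mathcal S$ each sheet carries at most one molecule. We may therefore discard the $\delta N$ molecules within graph distance $R^4$ of a sheet which is not admissible. All trees which meet the remaining ones are embedded.

If a usable link is not clean, an end of its bridge has the same image as a vertex of another tree. Call $(\mu,\nu,g)$ a *contact* if $\mu\ne\nu$, $s_\mu g=s_\nu$ and $\mathcal T_\mu\cap g\mathcal T_\nu\ne\emptyset$.

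On $\mathcal S$, the offsets between the atoms of a contact have norm at least $D/2-C$. By (A2) with $r=R/5$, a contact spoils at most $e^{9R/10+O(\lambda)}$ group elements for each atom. Since $N/n\le4\pi e^{-R}$, it spoils a mass at most $e^{-R/10+O(\lambda)}$. It remains to show that there are at most $Ne^{O(\lambda)}$ contacts.

A step hits a root or an already visited sheet with conditional probability at most $e^{-R/2+O(\lambda)}$. By the binomial tail bound there are at most $Ne^{O(\lambda)}$ hits, outside an event of the required probability. Removing these edges leaves a forest.

A sheet lies in at most $e^{O(\lambda)}$ trees, by (12) applied around its marked points. The removal therefore cuts the trees into at most $Ne^{O(\lambda)}$ subtrees. In a rooted forest, two subtrees meet only if one contains the top vertex of the other. So at most $Ne^{O(\lambda)}$ pairs of subtrees meet. Every contact yields such a pair, and the pair determines the contact. This proves (14).

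**The lower bound.** Take $N$ single atoms on distinct sheets, which costs a factor $e^{-C\rho N}$ in volume, and put $w=u$. Bias each step of the exploration by $e^{-w_j}$, and complete the permutations uniformly.

A bridge is preceded by an $R/5$-marker, so $\Lambda_j\le e^{-R/5+O(\lambda)}$. The product of the normalizing factors is therefore at least $e^{-(1+\delta)\Lambda}$, and each target has probability at most $(1+\delta)/n$. Thus any given set of $j\le CR^4$ edges is present with probability at most $2n^{-j}$.

By (16), $\tilde{\mathcal H}-\sum_jw_j$ is bounded by the sum of $\min(P,u)$ over the present links with $|\gamma|\le2R$ which were not clean, plus $P$ for each particle on a sheet which is not admissible. Under the biased law, the mean of this bound has three parts.

- Configurations containing a short cycle contribute an amount bounded in $n$.
- Unusable links contribute $\delta N$.
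- Any other link which is present but not clean has its path touched by the tree of a third particle. The expected number of these is at most $N^3n^{-2}e^{R+O(\lambda)}|\mathcal T|\le Ne^{-R/2+O(\lambda)}$.

Jensen's inequality now gives $\mathbb Ee^{-\tilde{\mathcal H}}\ge e^{-\Lambda(u)-\delta N}$. With (15), this is the bound used in sect. 3.2.

## Appendix III: Concentration

Let $\Psi^\pi$ be the value of $\Psi=\log\tilde Z$ after one of the two permutations is multiplied by a transposition $\pi$. Put
$$\mathcal V=\frac1n\sum_\pi(\Psi-\Psi^\pi)_+^2.$$
The modified logarithmic Sobolev inequality and the Poincaré inequality for random transpositions [16] give, for $t\ge0$ and a universal $C$,
$${\rm Ent}(e^{t\Psi})\le Ct^2\,\mathbb E[\mathcal Ve^{t\Psi}],\qquad{\rm Var}\,\Psi\le C\,\mathbb E\mathcal V.$$
We show that $\mathcal V\le NR^C$ on regular surfaces. Irregular surfaces are negligible for $t\le1$, because $\Psi$ varies by at most $PN$. Herbst's integration then gives the bound of sect. 4.4.

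Let $\Delta_\pi(x)$ be the positive part of the change of $\tilde{\mathcal H}(x)$. By Jensen's inequality, $\mathcal V\le\sup_xn^{-1}\sum_\pi\Delta_\pi(x)^2$. Fix $x$ and a minimizing set $S$ in (16).

A transposition exchanges the ends of two edges. Call it *proper* if these edges are further than $3R^4$ from each other and from every sheet which is not admissible. The other transpositions are a fraction of all which tends to zero as $n\to\infty$. For them $\Delta_\pi$ is bounded in $n$, as one sees by deleting the nearby particles. They contribute $\delta N$.

A proper transposition preserves admissibility. Each link which it creates uses exactly one new edge, once. The link and the position of this edge along its word determine $\pi$. Hence
$$\frac1n\sum_{\pi\ \rm proper}\Delta_\pi\le\frac{R^4}n\sum_{i<j}\sum_\gamma\min(P,u)\le NR^C.$$

It remains to prove $\Delta_\pi\le R^C$. Let $r_i$ be the distance, on the old surface, from $x_i$ to the marked points of the four sheets involved. Follow the walk of a new link from each end until it first meets a new edge. This shows that its length is at least $r_i+r_j-C$.

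By (12), at most $R^C$ particles of $S$ have $r_i\le R/2$. We delete them, at a cost $P$ each. Every other pair gains at most one link. By (12) again, the energy gained is at most
$$CR^6\Big(\sum_{i\in S,\ r_i>R/2}e^{-6(r_i-R/2)}\Big)^2\le R^C.$$
This completes the proof.
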